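\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\rms}[1]{\lVert #1\rVert_{\mathrm{rms}}}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Distributed quantum logic without postselection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Running the gates of a long quantum circuit side by side, each in its own register, shortens the computation at the price of extra qubits. The distributed quantum logic algorithm does this for $M$ gates on $n$ qubits in depth $O(n^2\log M)$, but it returns the right state only after postselection. This work removes the postselection and determines the cost of doing so. We show that the product of $M$ unknown gates of size $N=2^n$ can be applied to an unknown state, with infidelity $\varepsilon$, using one parallel layer of $O(N^2M^{3/2}/\sqrt{\varepsilon})$ calls to the gates and additional depth $\tilde O(n\log(MN/\varepsilon))$. A matching lower bound holds for every circuit with one layer of calls, whatever its depth, so the number of calls is optimal in $M$, $N$ and $\varepsilon$ simultaneously. The lower bound follows from a direct product inequality, which also shows that an exponentially small success probability is unavoidable when each gate is called once.
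\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The depth of a circuit sets the time for which its qubits must stay coherent, so it is natural to trade depth for width. The distributed quantum logic (DQL) algorithm of Arseniev \cite{source} offers such a trade. It applies $M$ gates $U_1,\dots,U_M$ of size $N=2^n$ simultaneously in separate registers, and joins the results into $U_1\cdots U_M\ket{v}$ in depth $O(n^2\log M)$ on $O(Mn)$ qubits. The joining circuit needs no description of the gates, which may therefore run on different processors. However, as in other uses of gate teleportation for depth reduction \cite{gc,td}, the output is correct only for particular measurement outcomes. Ref.~\cite{source} leaves open whether this can be avoided.

This work settles the question for circuits that, like DQL, call the gates in one parallel layer. With $\Lambda=\log_2(MN/\varepsilon)$, we prove the following.
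\begin{enumerate}
\item The product can be applied to an unknown input with infidelity $\varepsilon$ and no postselection, using
\begin{equation}\label{eq:main}
O\big(N^2M^{3/2}/\sqrt{\varepsilon}\big)
\end{equation}
calls, additional depth $O(\Lambda(n+\log\Lambda)\log\Lambda)$, and $\poly(MN/\varepsilon)$ qubits. With polynomially more calls the depth drops to $O((n+\log\Lambda)\log M+\Lambda)$ (Proposition~\ref{prop:main}).
\item Every one-layer circuit needs the number of calls in \eqref{eq:main}, up to a constant factor (Corollary~\ref{cor:calls}).
\item With one call per gate, no joining circuit succeeds with probability above $2^{-\Omega(nM)}$ (Corollary~\ref{cor:post}).
\end{enumerate}

Much has been learned about depth reduction since Ref.~\cite{source}. Every $n$-qubit unitary has a circuit of depth $O(n)$ and exponential width \cite{nsy,yzz,cao}, and port-based teleportation \cite{ih} gives another route to polynomial depth \cite{ssw,an}. Unbounded fan-out compresses logarithmic depth to a constant \cite{fs,gp}. These results compile a \emph{known} unitary or circuit. For unknown gates, the closest results concern a single gate. Its optimal storage, estimation and port-based teleportation with $K$ parallel calls have infidelity $\Theta(N^4/K^2)$ \cite{bisio,yrc,yoshida}, and parallel tomography attains the corresponding rate in diamond distance \cite{hly,sz}. Learning each gate to distance $\sqrt\varepsilon/M$ then costs $O(N^2M^2/\sqrt\varepsilon)$ calls. A chain of optimal port-based teleportations attains \eqref{eq:main}, but it makes $M$ consecutive measurements. To our knowledge, neither a circuit of polylogarithmic depth attaining \eqref{eq:main} nor a lower bound superlinear in $M$ was known.

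The algorithm estimates each gate without bias, so that the errors of different gates add in quadrature. It reaches the Heisenberg limit by adapting the measurements, while all calls stay parallel. Refining a guess in stages is familiar from interferometry with squeezed light \cite{ymk,monras} and from sequential unitary tomography \cite{hkot}. The lower bound adapts the Cauchy--Schwarz argument of Barnum and Knill \cite{bk} and the symmetry reduction of Ref.~\cite{bisio} to a product of gates.

Section~\ref{sec:build} presents the building blocks. Section~\ref{subsec:alg} assembles them, Section~\ref{subsec:implement} turns them into a qubit circuit, and Section~\ref{subsec:success} proves the lower bounds.

\section{Building blocks of the algorithm}\label{sec:build}

Throughout, $M\ge2$, $0<\varepsilon\le1/2$ and $P=U_1\cdots U_M$. We write $\poly$ for a quantity bounded by a fixed power of $MN/\varepsilon$.

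A \textbf{call} applies one gate $U_j$ to one $n$-qubit register. No description, inverse or controlled version of $U_j$ is available. A \textbf{one-layer circuit} consists of one- and two-qubit gates with arbitrary connectivity, auxiliary qubits that may be discarded, and a single layer of calls, of depth $d_U$. It does not depend on the $U_j$. Measurements and classical processing stand for their coherent versions and count towards the depth. The circuit \textbf{implements $P$ with error $\varepsilon$} if its output $\rho$ satisfies $\bra{\psi}P^\dagger\rho P\ket{\psi}\ge1-\varepsilon$ for all gates and every input $\ket\psi$, possibly entangled with a reference.

We use two known facts about circuits.

(F1) Every unitary on $m$ qubits has an exact circuit of depth $O(m)$ with $2^{O(m)}$ auxiliary qubits that return to $\ket0$ \cite{nsy,yzz}.

(F2) A Boolean circuit of bounded fan-in, size $s$ and depth $d$ can be evaluated reversibly in depth $O(d+\log s)$ on $O(s)$ qubits. This follows by bounding its fan-out \cite{hkp} and uncomputing.

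A product of two $N\times N$ matrices with $O(\Lambda)$-bit entries has Boolean depth $O(n+\log\Lambda)$. Counting and selecting among $s$ items has depth $O(\log s)$. Quantum registers can be moved into empty ones along a computed matching by two uses of (F2): add each source to its target modulo two, and then each target to its source.

As a preliminary example, we remove the postselection by multiplexing, as in a quantum repeater \cite{collins}. Let $\kk{A}=\sum_{x,y}A_{xy}\ket{x}\ket{y}$, and let $A,B$ be unitary. Projecting the middle registers of $\kk{A}\kk{B}/N$ onto $\kk{I}/\sqrt N$ succeeds with probability $N^{-2}$ and leaves $\kk{AB}/\sqrt N$. In the same way, $\kk{A}\ket{v}/\sqrt N$ yields $A\ket v$.

Call a circuit \emph{good} for a state if it raises a flag with probability at least $1/2$ and then outputs exactly that state. One call gives a good circuit for $\kk{U_j}/\sqrt N$, and (F1) gives one for a known state $\ket v$. Given good circuits for two neighbouring factors, run $4N^2$ copies of each and test them in pairs. Some pair has both flags raised and passes the test with probability at least $1-1/e$. Selecting the first such pair takes depth $O(n)$ and gives a good circuit for the product. We apply this along a binary tree with $M+1$ leaves, and run $\lceil\log_2(1/\delta)\rceil$ copies of the tree.

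\begin{proposition}[Exact gathering]\label{prop:exact}
For a known state $\ket v$ and $0<\delta\le1/2$, there is a one-layer circuit of depth $d_U+O(n\log M+\log\log(4/\delta))$ on $M^{O(n)}\log(1/\delta)$ qubits that raises a flag with probability at least $1-\delta$ and then outputs exactly $P\ket v$.
\end{proposition}

This already improves the depth and the success probability of DQL, but the width is polynomial in $M$ only for fixed $n$. The main algorithm has three different components: probing, gathering and multiplication. We measure the size of a random matrix $\Delta$ by the norm
\begin{equation*}
\rms{\Delta}^2=\max\big\{\|\E\Delta^\dagger\Delta\|,\ \|\E\Delta\Delta^\dagger\|\big\}.
\end{equation*}

\subsection{Probing}\label{subsec:probe}

A \textbf{beam} is a set of $N$ bosonic modes with annihilation operators $a=(a_1,\dots,a_N)^T$. For a unitary $V$, let $\Gamma(V)$ apply $V$ to every photon, so that $\Gamma(V)^\dagger a\,\Gamma(V)=Va$. In Section~\ref{subsec:implement} we simulate beams with qubits, at the cost of one call per photon.

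Suppose that we hold a unitary guess $V$ of a gate $U$. Fix $0<\sigma\le1$ and $k\ge36/\sigma^2$, and put $\alpha=\sqrt{Nk}$. To estimate the column $Ue_i$, take a signal beam $a$ and an idler beam $b$. Prepare each pair $(a_l,b_l)$ in the two-mode squeezed vacuum in which $a_l-b_l^\dagger$ and $a_l+b_l^\dagger$ have mean squared moduli $\sigma^2$ and $\sigma^{-2}$. Each mode then holds at most $1/(4\sigma^2)$ photons on average. Displace $a_i$ by $\alpha$ and call the result $\ket g$. In this state the entries of
\begin{equation*}
\nu=a-\alpha e_i-b^\dagger,\qquad \omega=a-\alpha e_i+b^\dagger
\end{equation*}
have mean zero, where $b^\dagger$ is the column of creation operators. The photon number $\hat m$ of the signal has mean at most $2\alpha^2$.

We need a strict bound on $\hat m$. Let $B=\lceil8\alpha^2\rceil$, and let $\chi$ equal $1$ on $[0,B/2]$, vanish beyond $B$, and be linear in between. Our probe is
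\begin{equation}\label{eq:probe}
\ket\phi=\chi(\hat m)\ket g/\|\chi(\hat m)g\|.
\end{equation}
Markov's inequality gives $\|\chi(\hat m)g\|^2\ge1/2$. For a unit vector $c$,
\begin{equation*}
[c^\dagger a,\chi(\hat m)]=\big(\chi(\hat m+1)-\chi(\hat m)\big)c^\dagger a,
\end{equation*}
and this operator maps $\ket g$ to a vector of norm at most $(2/B)\sqrt2\alpha\le\sigma$. Hence, if $L$ is the sum of $c^\dagger a$ and an operator on the idler,
\begin{equation}\label{eq:cutoff}
\|L\phi\|\le\sqrt2\,(\|Lg\|+\sigma).
\end{equation}

For $l\ne i$ the probe is invariant under $(a_l,b_l)\to(-a_l,-b_l)$. Its means therefore have the form $\langle a\rangle=\alpha'e_i$ and $\langle b^\dagger\rangle=\beta e_i$, with constants that depend only on $N,k,\sigma$. Taking $L=a_i-\alpha$ in \eqref{eq:cutoff} gives $|\alpha'-\alpha|\le3/\sigma\le\alpha/2$.

Now apply $\Gamma(U)$ to the signal and $\Gamma(\bar V)$ to the idler, and measure the commuting normal operators $a_l-b_l^\dagger$. The outcome $y\in\mathbb C^N$ has the distribution of $Ua-Vb^\dagger$ in the state $\ket\phi$. Thus
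\begin{equation*}
z_i=(y+\beta Ve_i)/\alpha'
\end{equation*}
satisfies $\E z_i=Ue_i$. To bound its variance, take a unit vector $u$ and
\begin{equation*}
\begin{split}
L&=u^\dagger(Ua-Vb^\dagger-\alpha Ue_i)\\
&=\tfrac12u^\dagger(U+V)\nu+\tfrac12u^\dagger(U-V)\omega.
\end{split}
\end{equation*}
Then $\|Lg\|\le\sigma+\|(U-V)^\dagger u\|/(2\sigma)$. The variance of $u^\dagger y$ is at most $\|L\phi\|^2$, so \eqref{eq:cutoff} gives
\begin{equation}\label{eq:column}
\E|u^\dagger(z_i-Ue_i)|^2\le\frac{64\sigma^2+4\|(U-V)^\dagger u\|^2/\sigma^2}{Nk}.
\end{equation}

Use independent probes for the $N$ columns, and let $Z=(z_1,\dots,z_N)$ and $\Delta=Z-U$. The guess $V$ may be random, provided that it is independent of these probes. Summing \eqref{eq:column} over $i$ bounds $u^\dagger\E[\Delta\Delta^\dagger]u$. Given $V$, the columns of $\Delta$ are independent and centered, so $\E\Delta^\dagger\Delta$ is diagonal. Its entries are bounded by summing \eqref{eq:column} over a basis of vectors $u$. We obtain
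\begin{equation}\label{eq:stage}
\E Z=U,\qquad \rms{Z-U}^2\le\frac{64\sigma^2+4\rms{V-U}^2/\sigma^2}{k}.
\end{equation}
The signals hold at most $NB=O(N^2k)$ photons. Note that neither the probes nor the operation $\Gamma(U)$ depend on $V$.

\subsection{Gathering}

Let $Z_1,\dots,Z_M$ be independent, with $\E Z_j=U_j$ and $\rms{Z_j-U_j}\le\eta$, where $M\eta^2\le1$. Put $X=Z_1\cdots Z_M$. Since $\E Z_j^\dagger Z_j\le(1+\eta^2)I$, taking expectations one factor at a time gives $\E X^\dagger X\le(1+\eta^2)^MI$. The same holds for $XX^\dagger$. As $\E X=P$, we have $\E(X-P)^\dagger(X-P)=\E X^\dagger X-I$, and similarly in the other order. Therefore
\begin{equation}\label{eq:gather}
\rms{X-P}^2\le(1+\eta^2)^M-1\le2M\eta^2.
\end{equation}
This is the standard second-moment estimate for matrix products \cite{hntw}.

\subsection{Multiplication}

An estimate has to be made unitary before it can act on a state. Let $X=W|X|$ be a polar decomposition with $W$ unitary, let $U$ be a fixed unitary, and put $\Delta=X-U$. Then
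\begin{equation*}
I-|X|=-(I+|X|)^{-1}(\Delta^\dagger U+X^\dagger\Delta).
\end{equation*}
Both $(I+|X|)^{-1}$ and $(I+|X|)^{-1}X^\dagger$ are contractions, and $W-U=W(I-|X|)+\Delta$. Hence
\begin{equation*}
\|(W-U)u\|\le2\|\Delta u\|+\|\Delta^\dagger Uu\|
\end{equation*}
for every $u$. Since $W^\dagger$ is a polar factor of $X^\dagger$, the same argument applies to the adjoints, and
\begin{equation}\label{eq:polar}
\rms{W-U}\le3\rms{X-U}.
\end{equation}
Finally, a random unitary $W$ implements $P$ with error at most $\rms{W-P}^2$, because
\begin{equation}\label{eq:fidelity}
|\bra\psi P^\dagger W\ket\psi|^2\ge1-\|(W-P)\psi\|^2.
\end{equation}

\section{Circuit for the algorithm}\label{sec:circuit}

We first describe the algorithm with ideal bosonic modes. To leave room for rounding, we allow every matrix to be perturbed by at most $\eta/3$ in operator norm before its polar factor is taken.

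\subsection{Deterministic distributed quantum logic algorithm}\label{subsec:alg}

Put $\eta=\sqrt{\varepsilon/(50M)}$ and $h_u=2^{(3/2)^u-1}$. Let $s$ be the least integer with $\eta h_s\ge1$, so that $s=O(\log\Lambda)$. Set $\eta_0=1$, and for $t=1,\dots,s$ set
\begin{equation*}
\eta_t=\eta h_{s-t},\qquad \sigma_t^2=\eta_{t-1},\qquad k_t=128\,\eta_{t-1}/\eta_t^2.
\end{equation*}
Then $\eta_s=\eta$, $\sigma_t\le1$ and $k_t\ge36/\sigma_t^2$. Moreover,
\begin{equation}\label{eq:budget}
\sum_{t=1}^sk_t\le\frac{128}{\eta}\sum_{u\ge0}2^{1-(3/2)^u/2}=O(1/\eta).
\end{equation}

\paragraph{Probing stage.}
For every gate $U=U_j$, prepare $s$ batches of $N$ probes, with parameters $(\sigma_t,k_t)$. Apply $\Gamma(U)$ to all their signals at once. This is the only use of the gates.

The batches are then measured one after another, in parallel for different $j$. Start with $V_0=I$. Measuring batch $t$ with the guess $V_{t-1}$ gives an estimate $Z^{(t)}$, and its polar factor is the next guess $V_t$. We claim that $\rms{V_t-U}\le4\eta_t$. This holds for $t=0$. If it holds for $t-1$, then \eqref{eq:stage} gives
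\begin{equation*}
\rms{Z^{(t)}-U}^2\le128\,\eta_{t-1}/k_t=\eta_t^2,
\end{equation*}
and \eqref{eq:polar} gives $\rms{V_t-U}\le3(\eta_t+\eta/3)\le4\eta_t$. We keep the last estimate $Z_j=Z^{(s)}$ and not its polar factor, because $Z_j$ is unbiased.

\paragraph{Gathering stage.}
Compute $X=Z_1\cdots Z_M$ along a balanced binary tree.

\paragraph{Multiplication stage.}
Compute the polar factor $W$ of $X$. Encode the input as one photon in a beam, apply $\Gamma(W)$, and decode. By \eqref{eq:gather} and \eqref{eq:polar},
\begin{equation*}
\rms{W-P}\le3\big(\sqrt{2M}\,\eta+\eta/3\big)\le5\sqrt M\,\eta.
\end{equation*}
Together with \eqref{eq:fidelity} and \eqref{eq:budget}, this proves the following.

\begin{proposition}[Ideal algorithm]\label{prop:ideal}
The three stages implement $P$ with error $\varepsilon/2$. The signals on which $\Gamma(U_j)$ acts hold at most $O(N^2\sqrt{M/\varepsilon})$ photons in total, for each $j$.
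\end{proposition}

\subsection{Implementation of $\Gamma(V)$, $\Gamma(U)$ and the polar factor}\label{subsec:implement}

We store each mode in the photon-number basis, cut off at $\ell$ photons. If the mean total photon number is at most $\mathcal E$, the cutoff changes the state by at most $\sqrt{\mathcal E/\ell}$ in norm. All states below have $\mathcal E=\poly$. Thus $\ell=\poly$ gives any prescribed inverse polynomial accuracy, and a mode occupies $O(\Lambda)$ qubits. By (F1), a fixed gate, state preparation or measurement on $O(1)$ modes, with polynomially many outcomes, has depth $O(\Lambda)$.

We begin with $\Gamma(V)$ for a matrix $V=V_1+iV_2\in\mathrm U(m)$ held in classical memory. We use a factorization into three shears, for which we claim no novelty (cf.\ Ref.~\cite{nsy}). Define the real matrices
\begin{equation*}
O=\begin{pmatrix}V_1&-V_2\\V_2&V_1\end{pmatrix},\qquad
S=\begin{pmatrix}0&O^T\\O&0\end{pmatrix}.
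\end{equation*}
The matrix $O$ is $V\oplus\bar V$ conjugated by fixed two-mode gates, and $S$ applies $O$ while exchanging two sets of modes. After adding $3m$ vacuum modes, it therefore suffices to implement $\Gamma(iS)$. Let $x,p$ be the vectors of quadratures. Since $S=S^T$ and $S^2=I$, the product
\begin{equation*}
e^{ix^TSx/2}\,e^{ip^TSp/2}\,e^{ix^TSx/2}
\end{equation*}
maps $(x,p)$ to $(-Sp,Sx)$, and so equals $\Gamma(iS)$ up to a phase. The intermediate states have mean photon number $O(\mathcal E+m)$. The middle factor is the first one conjugated by single-mode phase shifts, so only $e^{ix^TSx/2}$ remains.

A normalized wave function $\psi$ with at most $\ell$ photons satisfies $\|x\psi\|,\|\psi'\|\le\sqrt{2\ell+1}$. Project it onto the step functions with cells of length $h$ in $[-R,R]$. By the Poincar\'e and Chebyshev inequalities, this moves it by at most $\gamma=\sqrt{2\ell+1}\,(h+1/R)$. For $\gamma<1$, the polar part $Y$ of this projection is an isometry from the truncated mode to a register of cell labels, and it moves $\psi$ by at most $2\gamma$.

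Apply $Y$ to every mode by (F1), multiply by $e^{ix^TSx/2}$ evaluated at the cell centers, and undo $Y$. After the labels are copied by trees of controlled $X$ gates, the $O(m^2)$ terms of the phase act on disjoint sets of $O(\Lambda)$ qubits and run in parallel. If the entries of $V$ are known to within $\delta_0$, the error in norm is
\begin{equation*}
O\Big(\sqrt{(\mathcal E+m)/\ell}+m\gamma+m^2Rh+m^2R^2\delta_0\Big).
\end{equation*}
Choosing $\ell$, $R$, $1/h$ and $1/\delta_0$ in this order makes it smaller than any $\delta$, with all four polynomial in $m\mathcal E/\delta$.

Next we consider $\Gamma(U)$ for an unknown $U$, acting on several beams that hold at most $K$ photons in total. Spread every mode over $T$ bins by applying $\Gamma$ of the $T$-point Fourier transform to it and $T-1$ vacuum modes. This commutes with applying $U$ to each photon. The bins of different photons are now independent and uniform, so two photons share a bin with probability at most $K^2/T$. We take $T=\poly$ large enough to neglect this event.

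Each bin is then empty or holds one photon. Rewrite its content as an occupation bit, a beam label and an $n$-qubit mode label. Count the occupation bits, move the mode label of the $q$-th occupied bin into the $q$-th of $K$ fresh registers, and call $U$ on all $K$ registers. Then move the labels back and undo the preceding steps. Every photon has received $U$.

The state left in the $K$ registers depends on the probes only through their total photon number. We discard these registers together with a copy of that number. This dephases the photon number and has no other effect. Equivalently, all the beams undergo $\Gamma(e^{i\varphi}U)$ with a common, uniformly random $\varphi$. Conditioned on the phases $\varphi_j$, Proposition~\ref{prop:ideal} applies to the gates $e^{i\varphi_j}U_j$, whose product is $P$ up to a global phase.

Finally, we compute the polar factor of a stored matrix of norm at most $\poly$. To control its smallest singular value, add to each entry an independent uniform element of $\{\xi/q,2\xi/q,\dots,\xi\}$, where $\xi=\eta/(6N)$. Fix all columns but one, and choose a unit vector normal to them. It has a coordinate of modulus at least $N^{-1/2}$. As the corresponding entry of the free column varies, at most one of its $q$ values brings that column within distance $\xi/(2q\sqrt N)$ of the span of the others. The squared Frobenius norm of the inverse matrix is the sum of the inverse squares of these distances. Hence the smallest singular value is at least $\xi/(2qN)$, except with probability $N/q$.

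Take $q=\poly$ and rescale, so that the singular values lie in $[1/\poly,1]$. The Newton--Schulz step $X\mapsto X(3I-X^\dagger X)/2$ \cite{higham} preserves the polar factor and maps a singular value $z$ to $z(3-z^2)/2$. This multiplies $z\le1/2$ by at least $11/8$, and afterwards converges quadratically to $1$. Thus $O(\Lambda)$ steps give any inverse polynomial accuracy. Each step has a bounded Lipschitz constant, so $O(\Lambda)$-bit arithmetic suffices. We summarize the three constructions.

\begin{proposition}[Implementation]\label{prop:implement}
With $\poly$ qubits and any inverse polynomial error, $\Gamma(V)$ for a stored $V$ has depth $O(\Lambda)$. On at most $K=\poly$ photons, $\Gamma(e^{i\varphi}U)$ takes one layer of $K$ calls and depth $d_U+O(\Lambda)$. The polar factor of a stored matrix of norm $\poly$, after a perturbation of norm at most $\eta/6$, is computed in depth $O(\Lambda(n+\log\Lambda))$.
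\end{proposition}

It remains to assemble the circuit. To prepare \eqref{eq:probe}, prepare $\ket g$ pair by pair, compute $\hat m$, rotate an auxiliary qubit to $\ket1$ with amplitude $\chi(\hat m)$, and uncompute $\hat m$. The outcome $1$ has probability at least $1/2$. Selecting among $O(\Lambda)$ parallel attempts therefore fails with arbitrarily small inverse polynomial probability. This happens before any call.

The outcomes $y$ are recorded on a grid of spacing $1/\poly$ and extent $\poly$. By \eqref{eq:stage}, the bound \eqref{eq:gather} applied to subintervals, and Markov's inequality, there is $H=\poly$ with the following property. Except with inverse polynomial probability, no outcome leaves the grid, and all estimates and all products $Z_j\cdots Z_{j'}$ have norm at most $H$. Suppose that each of the fewer than $2M$ nodes of the gathering tree is rounded by at most $\zeta$. Expanding in these errors shows that $X$ changes by at most $H[(1+\zeta H)^{2M}-1]$. So $O(\Lambda)$ bits keep every rounding error below $\eta/6$, and the total perturbation below the allowed $\eta/3$.

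We compare the circuit with the ideal algorithm in which each guess is the exact polar factor of the perturbed stored matrix. The errors of the polynomially many steps then add in trace distance. We choose them, together with the exceptional probabilities, to total at most $\varepsilon/2$. The $s+1$ polar factors dominate the depth, since the gathering tree has depth $O((n+\log\Lambda)\log M+\Lambda)$.

The polar factors can be omitted at the cost of more calls. Use one batch with $V=I$ and $\sigma=1$, so that \eqref{eq:stage} gives $\rms{Z_j-U_j}^2\le80/k$. Let $\delta_0=1/\poly(N/\varepsilon)$ be the precision needed to apply $\Gamma(P)$ to one photon with error $\varepsilon/8$. By \eqref{eq:gather} and Markov's inequality, for large enough $k=\poly$ the entries of $X$ are within $\delta_0/2$ of those of $P$, except with probability $\varepsilon/4$. The rounded $X$ can then be used directly. This completes the proof of our first main result.

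\begin{proposition}[DQL without postselection]\label{prop:main}
There are one-layer circuits on $\poly(MN/\varepsilon)$ qubits that implement $U_1\cdots U_M$ with error $\varepsilon$ and have either

(a) $O(N^2\sqrt{M/\varepsilon})$ calls to each gate and depth
\begin{equation*}
d_U+O\big(\Lambda(n+\log\Lambda)\log\Lambda\big),
\end{equation*}

(b) or $\poly(MN/\varepsilon)$ calls and depth
\begin{equation*}
d_U+O\big((n+\log\Lambda)\log M+\Lambda\big).
\end{equation*}
\end{proposition}

\subsection{Probability of getting the state}\label{subsec:success}

We now bound the performance of an arbitrary one-layer circuit with $K_j$ calls to $U_j$. Its probes may be entangled across different gates, and its input may take part in the calls.

Restrict the input to the range of a known isometry $J:\mathbb C^r\to\mathbb C^N$. The case $r=N$ is the full problem, and $r=1$ is the preparation of $P\ket v$. Let $\mathcal F$ be the fidelity on a maximally entangled input, averaged over independent Haar random gates $U=(U_1,\dots,U_M)$. The circuit consists of an isometry $E$ from $\mathbb C^r$, the calls $\Gamma_U=\bigotimes_jU_j^{\otimes K_j}\otimes I$, and a channel $\mathcal D$.

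Let $T_1,\dots,T_D$ be the nonidentity Pauli strings, where $D=N^2-1$, and put
\begin{equation*}
B_a=\mathcal D^\dagger(T_a),\qquad F_a(U)=J^\dagger P^\dagger T_aPJ.
\end{equation*}
We regard $F_a$ as a multiplication operator on $L^2(\mathrm U(N)^M;\mathbb C^r)$, and define on this space
\begin{equation*}
Cf=r^{-1/2}\int\Gamma_UEf(U)\,dU,\qquad \rho=C^\dagger C.
\end{equation*}
The operator $\rho$ has finite rank and trace one. The projector onto the ideal output is $(Nr)^{-1}(I+\sum_aT_a\otimes F_a^T)$, so
\begin{equation}\label{eq:F}
Nr\mathcal F-1=\sum_a\tr(B_aCF_aC^\dagger).
\end{equation}

Write $C=Q\rho^{1/2}$ with a partial isometry $Q$, and let $B'_a=Q^\dagger B_aQ$. The $a$-th term of \eqref{eq:F} is the Hilbert--Schmidt product of $\rho^{1/4}B'_a\rho^{1/4}$ and $\rho^{1/4}F_a\rho^{1/4}$. The first of these has norm at most one, as $\|B'_a\|\le1$. By the Cauchy--Schwarz inequality,
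\begin{equation}\label{eq:CS}
\begin{split}
Nr\mathcal F-1&\le\sqrt{D\,\Phi(\rho)},\\
\Phi(\rho)&=\sum_a\tr(F_a\rho^{1/2}F_a\rho^{1/2}).
\end{split}
\end{equation}

The function $\Phi$ is concave by the Wigner--Yanase theorem \cite{wy}. It is invariant under the substitutions
\begin{equation*}
U_j\to G_jU_jG_{j+1}^{-1},\qquad G_1=G_{M+1}=I,
\end{equation*}
because they preserve $P$. Hence $\Phi(\rho)\le\Phi(\bar\rho)$, where $\bar\rho$ is the average of $\rho$ over Haar random $G_2,\dots,G_M$.

The kernel of $\rho$ depends only on the products $U_j^{-1}U'_j$, so $\rho$ commutes with left translations. Therefore $\bar\rho$ commutes with both left and right translations of $U_1,\dots,U_{M-1}$. The Peter--Weyl theorem gives
\begin{equation*}
\bar\rho=\bigoplus_\lambda d_\lambda^{-2}\,\Pi_\lambda\otimes\rho_\lambda.
\end{equation*}
Here $\lambda=(\lambda_1,\dots,\lambda_{M-1})$, where $\lambda_j$ is a partition of $K_j$ with at most $N$ rows, and $d_\lambda$ is the dimension of the corresponding irreducible representation. The projector $\Pi_\lambda$ has kernel $d_\lambda\prod_{j<M}\chi_{\lambda_j}(U_j^{-1}U'_j)$, where $\chi_{\lambda_j}$ is the character. The operators $\rho_\lambda\ge0$ act on functions of $U_M$, and their traces $p_\lambda$ sum to one.

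Define the adjoint representation $A$ by $G^\dagger T_aG=\sum_bA(G)_{ab}T_b$. It is real orthogonal, and irreducible over $\mathbb C$. Then
\begin{equation*}
F_a=\sum_bA(U_1\cdots U_{M-1})_{ab}\,f_b,\qquad f_b=J^\dagger U_M^\dagger T_bU_MJ.
\end{equation*}
The sum over $a$ in $\Phi(\bar\rho)$ produces the matrix
\begin{equation*}
A(U_{M-1})^T\cdots A(U_1)^TA(U'_1)\cdots A(U'_{M-1}).
\end{equation*}
Its innermost pair is $A(U_1^{-1}U'_1)$. By Schur's lemma, for partitions $\kappa,\kappa'$ of $K$,
\begin{equation*}
\int A(G)\chi_\kappa(G)\overline{\chi_{\kappa'}(G)}\,dG=t_K(\kappa,\kappa')\,I
\end{equation*}
with a scalar $t_K(\kappa,\kappa')$. Integrating over $U'_1,U'_2,\dots$ in turn thus removes one pair at a time and leaves
\begin{equation*}
\Phi(\bar\rho)=\sum_{\lambda,\mu}\prod_{j<M}t_{K_j}(\lambda_j,\mu_j)\sum_b\tr(f_b\rho_\lambda^{1/2}f_b\rho_\mu^{1/2}).
\end{equation*}
Since $\sum_bf_b^2=(Nr-1)I$, the Cauchy--Schwarz inequality bounds the last sum by $(Nr-1)\sqrt{p_\lambda p_\mu}$. From $\tr A(G)=|\tr G|^2-1$ and Pieri's rule,
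\begin{equation*}
t_K=(\mathcal R^T\mathcal R-I)/D,
\end{equation*}
where $\mathcal R$ is the incidence matrix for adding one box to a partition of $K$, within $N$ rows. In particular $t_K$ has nonnegative entries, and its norm is $g(K)=(\|\mathcal R\|^2-1)/D$. We conclude that
\begin{equation}\label{eq:product}
\Phi(\rho)\le(Nr-1)\prod_{j<M}g(K_j).
\end{equation}

The matrix $\mathcal R^T\mathcal R$ also governs the single-gate problem \cite{yoshida}. We need a bound that is uniform in $K$ and $N$, and we derive it from the Schur test. For a positive weight $w$ on partitions, set
\begin{equation*}
\mathsf a(\kappa)=\sum_{\kappa^+}\frac{w(\kappa^+)}{w(\kappa)},\qquad
\mathsf b(\kappa^+)=\sum_\kappa\frac{w(\kappa)}{w(\kappa^+)},
\end{equation*}
where the sums run over adjacent partitions, of $K+1$ and of $K$ respectively. The test states that $\|\mathcal R\|^2$ is at most the largest value of $\mathsf a(\kappa)\mathsf b(\kappa^+)$ on an adjacent pair. Taking for $w$ the dimensions of the irreducible representations of the symmetric groups gives $\mathsf a\le K+1$ and $\mathsf b=1$. Thus $g(K)\le K/D$.

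For a second bound put $l_i=\kappa_i+N-i$, $\tau=N+K/N$ and $\theta=N/32$. Take
\begin{equation*}
w=\prod_{i<i'}(l_i-l_{i'})\prod_i\varpi(l_i),\qquad
\frac{\varpi(l+1)}{\varpi(l)}=1+\frac{\theta}{l+\tau}.
\end{equation*}
Changing $l_i$ by $\pm1$ multiplies the first product by
\begin{equation*}
c_i^\pm=\prod_{i'\ne i}\Big(1\pm\frac1{l_i-l_{i'}}\Big)\ge0,
\end{equation*}
which vanishes when two of the $l_i$ collide. Partial fractions give
\begin{equation*}
\prod_i\Big(1\pm\frac1{z-l_i}\Big)=1\pm\sum_i\frac{c_i^\pm}{z-l_i},\qquad\sum_ic_i^\pm=N.
\end{equation*}
Let $y_i=l_i+\tau$, and let $y'_i=l_i^+-1+\tau+\theta$, where $l_i^+$ belongs to $\kappa^+$. Evaluating these identities at $z=-\tau$ and $z=1-\tau-\theta$ yields
\begin{equation*}
\begin{split}
\mathsf a&=N+\theta\Big[1-\prod_i(1-1/y_i)\Big],\\
\mathsf b&\le N-\theta\Big[\prod_i(1+1/y'_i)-1\Big].
\end{split}
\end{equation*}
The second line is an inequality because it also counts the nonnegative term for lowering $l_N^+=0$.

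Now $y_i\ge\tau>1$ and $y'_i\le y_i+\theta$. Bounding the first bracket by $\sum_i1/y_i$, and keeping two orders in the second, we get
\begin{equation*}
\frac{\mathsf a+\mathsf b-2N}{\theta}\le\frac{N\theta}{\tau^2}-\sum_{i<i'}\frac1{(y_i+\theta)(y_{i'}+\theta)}.
\end{equation*}
The mean of the numbers $y_i+\theta$ is at most $2\tau$. By convexity of $1/(xy)$, the last sum is at least $\binom N2/(2\tau)^2\ge N^2/(16\tau^2)$. Therefore
\begin{equation*}
\sqrt{\mathsf a\mathsf b}\le\frac{\mathsf a+\mathsf b}2\le N\Big(1-\frac{N^2}{2048\,\tau^2}\Big).
\end{equation*}
In particular $\|\mathcal R\|\le N$, and so $g(K)\le\|\mathcal R\|^2/N^2$. Combining this with \eqref{eq:CS} and \eqref{eq:product} gives our second main result.

\begin{proposition}[Direct product inequality]\label{prop:lower}
Every one-layer circuit with $K_j$ calls to $U_j$ satisfies
\begin{equation*}
Nr\mathcal F-1\le\sqrt{(N^2-1)(Nr-1)}\prod_{j<M}g(K_j)^{1/2},
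\end{equation*}
where
\begin{equation*}
g(K)\le\min\Big\{\frac K{N^2-1},\ \exp\Big(-\frac{N^4}{1024(K+N^2)^2}\Big)\Big\}.
\end{equation*}
\end{proposition}

Take $r=N$ and $\mathcal F\ge1-\varepsilon$. Then
\begin{equation*}
\prod_{j<M}g(K_j)^{1/2}\ge1-\tfrac43\varepsilon\ge\tfrac13.
\end{equation*}
No factor exceeds one, so each $g(K_j)\ge1/9$, and the first bound on $g$ gives $K_j\ge N^2/12$ for $j<M$. The second bound now gives $\sum_{j<M}N^4/K_j^2=O(\varepsilon)$. By convexity,
\begin{equation*}
\sum_{j<M}K_j\ge(M-1)^{3/2}\Big(\sum_{j<M}K_j^{-2}\Big)^{-1/2}.
\end{equation*}
Moreover, if $d$ layers follow the calls, then at most $n2^d$ calls lie in the light cone of the output, and the others can be deleted.

\begin{corollary}[Optimal parallelization]\label{cor:calls}
For all $n\ge1$, $M\ge2$ and $0<\varepsilon\le1/2$, the least number of calls with which a one-layer circuit implements $U_1\cdots U_M$ with error $\varepsilon$ is
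\begin{equation*}
\Theta\big(N^2M^{3/2}/\sqrt\varepsilon\big),
\end{equation*}
with absolute constants. Every such circuit has depth $d_U+\Omega(\Lambda)$.
\end{corollary}

Finally, take $r=1$. Suppose that a circuit raises a flag with average probability $p$ and then outputs exactly $P\ket v$. Replacing its output by $I/N$ on failure gives $N\mathcal F-1=(N-1)p$, and Proposition~\ref{prop:lower} applies.

\begin{corollary}[Cost of postselection]\label{cor:post}
A one-layer circuit that prepares $P\ket v$ exactly when it raises a flag has average success probability
\begin{equation*}
p\le\sqrt{N+1}\prod_{j<M}g(K_j)^{1/2}.
\end{equation*}
With one call per gate, $p\le\sqrt{N+1}\,(N^2-1)^{-(M-1)/2}$.
\end{corollary}

The circuit of Ref.~\cite{source} uses the gates only through the states $(U_1\otimes U_2^T)\kk I=(U_1U_2\otimes I)\kk I$, and likewise for the other pairs. It is thus a one-layer circuit that calls each of $M/2$ products once. By Corollary~\ref{cor:post}, no other choice of its joining gates, and no correction based on the measured outcomes, can prevent the success probability from decaying exponentially in $nM$ for generic gates.

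\section{Conclusion}

We have shown that a sequence of $M$ unknown gates on $n$ qubits can be executed in one parallel layer without postselection, with additional depth $\tilde O(n\log(MN/\varepsilon))$ (Proposition~\ref{prop:main}). The number of calls required is $\Theta(N^2M^{3/2}/\sqrt\varepsilon)$ (Corollary~\ref{cor:calls}). The exponent $3/2$ has a simple origin. Independent errors add in quadrature, so each gate is needed to precision $\sqrt{\varepsilon/M}$, which the Heisenberg limit provides. Proposition~\ref{prop:lower} shows that entanglement between the probes of different gates and collective decoding gain at most a constant factor. For fixed $n$ and a known input, Proposition~\ref{prop:exact} also gives an exact output in depth $d_U+O(\log M)$ with polynomial width.

These results concern gates that are unknown to the joining circuit, as in distributed computation. If the product is known in advance and may be compiled offline, depth $O(n)$ is already available \cite{nsy,yzz}, and we do not improve on it. Three questions remain. Our depth exceeds the lower bound $\Omega(\Lambda)$ by a factor $\tilde O(n)$, up to logarithms of $\Lambda$. Our total number of qubits is polynomial, but we have not matched it to the number of calls. Lastly, the lower bounds assume one layer of calls, and the tradeoff for several layers is open.

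\end{document}
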